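\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\providecommand{\SL}{\operatorname{SL}}
\providecommand{\sym}{\operatorname{sym}}
\providecommand{\rad}{\operatorname{rad}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[Non-vanishing of Maass form $L$-functions]{Non-vanishing of Maass form $L$-functions: the proportion $8/15$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that at least $8/15$ of the even Hecke--Maass cusp forms for $\SL(2,\mathbb Z)$, ordered by their spectral parameter, have a non-zero central $L$-value. The proportion exceeds $1/2$ already in the intervals $[T,T+T^\beta]$ with $\beta>9/10$. The proof uses a mollifier of length $T^{8/7-\epsilon}$ and the zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions.
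\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $u_j$ run over an orthonormal basis of Hecke--Maass cusp forms for $\SL(2,\mathbb Z)$, with Laplace eigenvalues $1/4+\kappa_j^2$ and $L$-functions $L_j(s)$. One expects that $L_j(1/2)\ne0$ for almost all even forms. Balkanova, Huang and S\"odergren \cite{BHS} proved this for half of them. Our main result is the following improvement.

\begin{thm}\label{thm:main}
Let $\epsilon>0$. If $T$ is large enough, then
\[
\frac{\#\{u_j \text{ even}:\ \kappa_j\le T,\ L_j(1/2)\ge(\log\kappa_j)^{-2}\}}{\#\{u_j\text{ even}:\ \kappa_j\le T\}}\ge\frac8{15}-\epsilon.
\]
\end{thm}

An unspecified positive proportion was found by Liu \cite{Liu}, and the proportion $1/2$ also appears in the work of Liu and Qi \cite{LQ}. For holomorphic forms it is due to Iwaniec and Sarnak \cite{IS}. They showed that any larger proportion, with a lower bound for the central values as above, rules out Landau--Siegel zeros. It is therefore natural that some information on Dirichlet $L$-functions should be needed. We use the theorem, from the recent preprint \cite{OAI}, that they have no zeros in $\Re s>7/8$. All our other tools are classical. Theorem \ref{thm:main} does not reach the proportion $9/16$, which is known if the Riemann hypothesis is assumed for all the $L_j(s)$ as well as for Dirichlet $L$-functions (see \cite{ILS} for holomorphic forms and \cite{Qi} for Maass forms).

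For intervals of length $T^\beta$ with $2/3<\beta<1$, the proportion in \cite[Theorem 1.2]{BHS} is $(3\beta+1)/(3\beta+5)$, which is less than $1/2$. We obtain at least $1/2$ as soon as $\beta\ge9/10$.

\begin{thm}\label{thm:main2}
Let $\epsilon>0$, $9/10\le\beta\le1$ and $H=T^\beta$. If $T$ is large enough, then
\[
\sum_{\substack{T\le\kappa_j\le T+H\\ L_j(1/2)\ge(\log\kappa_j)^{-2}}}1\ge\left(\frac{10\beta-2}{10\beta+5}-\epsilon\right)\sum_{T\le\kappa_j\le T+H}1,
\]
where both sums run over even forms.
\end{thm}

As in \cite{BHS}, we compare the first two mollified moments, starting from the explicit formula of Kuznetsov and Motohashi. A mollifier of length $T^\Delta$ gives the proportion $\Delta/(1+\Delta)$, and we extend the admissible range from $\Delta<1$ to $\Delta<8/7$. For $\beta=1$ this amounts to saving a factor $N$ in
\[
\sum_{m_1m_2\asymp x}\ \sum_{n\le N}\mu(m_1)\mu(m_2)\tau(n)\tau(m_1m_2\pm n),\qquad N\le x^{1/8-\epsilon}.
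\]
Exploiting the M\"obius function in order to lengthen a mollifier is familiar from Conrey's work \cite{Con}. We use the dispersion method, in the way developed for the Titchmarsh divisor problem by Fouvry \cite{Fou}, Bombieri, Friedlander and Iwaniec \cite{BFI} and Drappeau \cite{Dra}.

Two further ingredients give the exponent $1/8$. The first is a pair of estimates which together remove all losses due to exceptional eigenvalues (Section \ref{sec:exc}). One of them rests on the level switching of Deshouillers and Iwaniec \cite[\S8]{DI} and is related to a theorem of Watt \cite{Watt}. The other concerns coefficients of the type studied by Pascadi \cite{Pas1}; see also his large sieve with averaging over the level \cite{Pas2}. The second ingredient is a modification of the mollifier at integers with many prime factors, which lets us reduce the dispersion sum to coprime variables (Lemma \ref{lem:II} and Section \ref{sec:moll}).

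\section{Notation and preliminary results}

Put $\LL=\log T$ and $e(y)=\exp(2\pi iy)$. The constants $\epsilon$ and $A$ are arbitrarily small and arbitrarily large, respectively. We write $U\lle U'$ for $U\ll T^\epsilon U'$, and $U\approx U'$ for $U\lle U'\lle U$. A quantity is \emph{negligible} if it is $O(T^{-100})$. A \emph{smooth weight} is a function supported in a fixed compact subset of $(0,\infty)$ whose $j$th derivative is $O_j(T^{j\epsilon})$. The variables in such a function can be separated by Mellin or Fourier inversion at a cost $\lle1$. We denote by $\Omega(n)$ the number of prime factors of $n$ with multiplicity, by $\rad n$ its radical, and by $c_q(n)$ the Ramanujan sum. Finally, $\tau_{ir}(n)=\sum_{ab=n}(a/b)^{ir}$.

Let $t_j(n)$ be the Hecke eigenvalues of $u_j$, and let $\alpha_j=2/L_j(1,\sym^2)$ be its harmonic weight. We have $L_j(1/2)=0$ for odd forms, and $L_j(1/2)\ge0$ in general \cite{KS}.

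\begin{thm}[{\cite[Theorem 1.1]{OAI}}]\label{thm:qrh}
No Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$.
\end{thm}

Littlewood's argument then gives $L(s,\chi)^{-1}\ll(q(2+|\Im s|))^\epsilon$ for $\Re s\ge7/8+\epsilon$ and $\chi$ modulo $q$. By Perron's formula,
\begin{equation}\label{eq:mob}
\sum_{m\le y}\mu(bm)\chi(m)m^{it}\ll y^{7/8}\big(bqy(2+|t|)\big)^\epsilon .
\end{equation}

We use Weil's bound for the Kloosterman sum $S(m,n;q)$, Selberg's identity
\begin{equation}\label{eq:selberg}
S(m,n;q)=\sum_{d\mid(m,n,q)}d\,S(mn/d^2,1;q/d),
\end{equation}
and two elementary facts. First, for non-zero $m,n$,
\begin{equation}\label{eq:gcd}
\sum_{q>Q}\frac{(q,m)(q,n)}{q^2}\ll\frac{(m,n)\tau(|mn|)}{Q}.
\end{equation}
Second, for $(a',q)=1$, M\"obius inversion gives
\begin{equation}\label{eq:lift}
\sumstar_{\substack{a\bmod jq\\ a\equiv a'\,(q)}}e\Big(\frac{an}{jq}\Big)=\sum_{\substack{dd'=j,\ d\mid n\\ (d',q)=1}}\mu(d')\,d\,e\Big(\frac{a'\overline{d'}\,(n/d)}{q}\Big).
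\end{equation}

We next recall the spectral theory of $\Gamma_0(q)$ from \cite[Theorems 1 and 2]{DI}; see also \cite[\S2]{BHM} and \cite{KY}. We write $\int_{(q)}df$ for the sum and integral over an orthonormal basis of the holomorphic, Maass and Eisenstein spectrum, with spectral parameters $t_f$. The Fourier coefficients are normalized so that the Hecke operators act by
\begin{equation}\label{eq:hecke}
\rho_{T_kf}(n)=\sum_{g\mid(k,n),\ (g,q)=1}\rho_f(kn/g^2)\qquad(k,n\ge1),
\end{equation}
and so that the large sieve inequality reads
\begin{equation}\label{eq:ls}
\int_{(q),\,|t_f|\le U}\Big|\sum_{n\le L}a_n\rho_f(n)\Big|^2df\ll (UL)^\epsilon\Big(U^2+\frac Lq\Big)\|a\|_2^2\qquad(U,L\ge1).
\end{equation}
We choose the basis so that $T_kf=\lambda_f(k)f$ for $(k,q)=1$, and so that the forms of weight zero are even or odd. Let $q=ab$ with $(a,b)=1$, and let $mn\neq0$. Kuznetsov's formula states that
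\begin{equation}\label{eq:kuz}
\sum_{(c,a)=1}\frac{S(\bar am,n;bc)}{bc\sqrt a}\,\phi\Big(\frac{4\pi\sqrt{|mn|}}{bc\sqrt a}\Big)=\int_{(q)}\overline{\rho_f(|m|)}\rho_{f^*}(|n|)\tilde\phi(f)\,df.
\end{equation}
Here $f\mapsto f^*$ is an Atkin--Lehner involution, which is unitary and commutes with $T_k$ for $(k,q)=1$. The transform $\tilde\phi(f)$ depends only on the sign of $mn$ and on the archimedean type of $f$.

A Maass form is \emph{exceptional} if $t_f=i\theta_f$ with $\theta_f>0$. In that case $\theta_f\le7/64<1/6$ by \cite{Kim}. Suppose that $y\mapsto\phi(\xi y)$ is a smooth weight, where $T^{-O(1)}\le\xi\ll1$. Then $\tilde\phi(f)\lle\xi^{-2\theta_f}$ for exceptional $f$, and $\tilde\phi(f)\lle(1+|t_f|)^{-A}$ otherwise.

Fix a non-zero smooth $\phi_0\ge0$ supported in $[1,2]$. For $\phi(y)=\phi_0(Yy)$ with $Y$ large, and $mn>0$, one has $\tilde\phi(f)\gg Y^{2\theta_f}$ on the exceptional spectrum \cite[\S8.1]{DI}. Hence, for $a_n$ supported on $n\asymp L$,
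\begin{multline}\label{eq:excK}
\sum_{f\text{ exc.}}Y^{2\theta_f}\Big|\sum_na_n\rho_f(n)\Big|^2\\
\ll\sum_{m,n}\bar a_ma_n\sum_{q\mid c}\frac{S(m,n;c)}c\phi_0\Big(\frac{4\pi Y\sqrt{mn}}c\Big)+O\Big((LY)^\epsilon\Big(1+\frac Lq\Big)\|a\|_2^2\Big).
\end{multline}
The first term on the right is real, and no absolute value is taken.

\section{Choice of weight function}

Fix $4/5<\beta_0<1$ and $1/2<\Delta<(10\beta_0-2)/7$, and put
\[
G=T^{\beta_0},\qquad Z=T/G,\qquad M=T^\Delta,\qquad X=M^2,\qquad V=X^{1/4}.
\]
The upper bound on $\Delta$ allows us to fix $\eta>0$ with
\begin{equation}\label{eq:eta}
G^2\ge X^{7/8+2\eta}Z^{1/2}.
\end{equation}
Let $B$ be an integer, large in terms of $\eta$, and define
\[
h(r)=\Big(e^{-(r-T)^2/G^2}+e^{-(r+T)^2/G^2}\Big)\prod_{k=0}^{B}\frac{r^2+(k+1/2)^2}{T^2},
\]
\[
\NN=\frac1{\pi^2}\int_0^\infty rh(r)\tanh(\pi r)\,dr\asymp GT,\qquad \E[F]=\frac1\NN\sum_{u_j\text{ even}}\alpha_jh(\kappa_j)F_j.
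\]
In the Kuznetsov formula for $\SL(2,\mathbb Z)$, the $J$-Bessel transform of $h$ is negligible for arguments below $(GT)^{1-\epsilon}$, and the $K$-Bessel transform for arguments below $T^{1-\epsilon}$; see \cite[\S\S4--5]{Li} or \cite[\S7]{You}. Thus, for $mn\le(GT)^{2-\epsilon}$,
\begin{equation}\label{eq:orth}
\sum_j\alpha_jt_j(m)t_j(n)h(\kappa_j)+\frac1\pi\int_{\mathbb R}\frac{\tau_{ir}(m)\tau_{ir}(n)}{|\zeta(1+2ir)|^2}h(r)\,dr=2\NN\delta_{m,n}
\end{equation}
up to a negligible error. For $mn\le T^{2-\epsilon}$ the same holds for the sum over even forms, with $\NN$ in place of $2\NN$. In particular, $\E[t(l)]\to\delta_{l,1}$ for fixed $l$.

\begin{lem}\label{lem:H}
Let
\[
\hat h(s)=\int_{\mathbb R}rh(r)\frac{\Gamma(s+ir)}{\Gamma(1-s+ir)}\,dr,\qquad \HH(s)=\frac{\hat h(s)}{\cos\pi s}.
\]
Then $\HH(\sigma+it)$ continues holomorphically to $-B\le\sigma\le1$, where
\[
\HH(\sigma+it)\ll GT^{2\sigma}(1+|t|/Z)^{-A}.
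\]
\end{lem}

\begin{proof}
Move the contour to $\Im r=-G$ and put $w=1/2+ir$. By Stirling's formula, the quotient of gamma functions is
\[
\ll|w|^{2\sigma-1}\exp\big(\pi|t|-c|t|G/|w|\big)
\]
for some $c>0$, with an extra factor $|t|^{O(1)}$ when $|t|>|w|/2$. This gives the stated bound for $e^{-\pi|t|}\hat h(s)$. At the half-integers $s\ge-B-1/2$ the integrand is an odd entire function of $r$, so $\hat h(s)=0$. Near these points we apply the maximum principle to $T^{-2s}\HH(s)$.
\end{proof}

\begin{lem}\label{lem:unsmooth}
Let $\mathcal S$ be a set of even forms. Suppose that, as $T\to\infty$,
\[
\sum_{u_j\in\mathcal S}h(\kappa_j)\ge(p-o(1))\sum_{u_j\text{ even}}h(\kappa_j),\qquad \sum_{u_j\text{ even}}h(\kappa_j)\asymp GT.
\]
If $\beta_0<\beta\le1$, then $\mathcal S$ contains a proportion at least $p-o(1)$ of the even forms with $T\le\kappa_j\le T+T^\beta$.
\end{lem}

\begin{proof}
As in \cite[\S3]{BHS}, integrate $h/(\sqrt\pi G)$ with respect to its centre over the given interval. At a distance more than $G\LL$ from the endpoints, the result is $1+o(1)$ inside the interval and is negligible and rapidly decaying outside. Elsewhere it is bounded. By the second hypothesis, there are $O(GT\LL)$ even forms near the endpoints and $\asymp T^{1+\beta}$ in the interval.
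\end{proof}

\section{The twisted first moment}

For $k=1,2$ let $\mathcal C_k(l)=\sum_j\alpha_jt_j(l)L_j(1/2)^kh(\kappa_j)$. Since the odd forms contribute nothing, we can avoid the root number altogether.

\begin{thm}\label{thm:first}
For $l\ll M$ we have $\mathcal C_1(l)=2\NN l^{-1/2}+O(GT^{1/3+\epsilon})$.
\end{thm}

\begin{proof}
Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $Y=T^{2+\epsilon}$. For $\kappa_j\le2T$, Mellin inversion and the functional equation give
\[
L_j(1/2)=\sum_nt_j(n)n^{-1/2}\psi(n/Y)
\]
with a negligible error. For $r\asymp T$, the same sum with $\tau_{ir}(n)$ in place of $t_j(n)$ is $|\zeta(1/2+ir)|^2+O(1)\lle T^{1/3}$. Since $lY\le(GT)^{2-\epsilon}$, the result follows from \eqref{eq:orth}.
\end{proof}

\section{The twisted second moment}

To a scale $x\ll X$ we attach the parameters
\[
N=xX^{-7/8-\eta}Z^{-1/2},\qquad Q=N^2X^\eta.
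\]
For $-B\le\sigma<1/2$ let
\begin{align*}
\Psi^+(y)&=\int_{(\sigma)}\Gamma(1/2-s)^2\sin(\pi s)\HH(s)y^s\,ds,\\
\Psi^-(y)&=\int_{(\sigma)}\Gamma(1/2-s)^2\HH(s)y^s\,ds,
\end{align*}
and for $l\asymp x$ put
\begin{equation}\label{eq:E}
\EE(l)=\sum_\pm\sum_{n\le N}\frac{\tau(n)\tau(l\pm n)}{\sqrt{ln}}\Psi^\pm(n/l).
\end{equation}

\begin{thm}\label{thm:second}
There is $T_1\asymp T$ such that, for $l\asymp x$ and up to a negligible error,
\[
\mathcal C_2(l)=2\NN\frac{\tau(l)}{\sqrt l}\log\frac{T_1^2}l+\frac{\sqrt l}{\pi^3}\EE(l)-\frac1\pi\int_{\mathbb R}\frac{|\zeta(1/2+ir)|^4}{|\zeta(1+2ir)|^2}\tau_{ir}(l)h(r)\,dr.
\]
\end{thm}

\begin{proof}
We apply \cite[Lemma 3.8]{Mot}, which is restated in \cite[Lemma 5.2]{BHS}. It expresses $\mathcal C_2(l)$ as the sum of the last term above and
\begin{multline*}
\frac{2\tau(l)}{\pi^3i\sqrt l}\Big(\big(\gamma-\log(2\pi\sqrt l)\big)\hat h'(\tfrac12)+\tfrac14\hat h''(\tfrac12)\Big)-\frac{\tau(l)\Psi^-(1)}{2\pi^3\sqrt l}\\
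-\frac{12i}{\pi^2}\sigma_{-1}(l)\sqrt l\,h'(-\tfrac i2)+\frac1{\pi^3}\sum_\pm\sum_{\substack{n\ge1\\ l\pm n\ne0}}\frac{\tau(n)\tau(|l\pm n|)}{\sqrt n}\Psi^\pm(n/l).
\end{multline*}
Differentiating under the integral sign gives $\hat h'(1/2)=2\pi^3i\NN$ and $\hat h''(1/2)=8\pi^3i\NN(\LL+o(1))$, which yields the main term. The value $h'(-i/2)$ is negligible. Lemma \ref{lem:H} with $\sigma=-B$ gives $\Psi^\pm(y)\ll T(G^2y)^{-B}$. By \eqref{eq:eta}, this disposes of $\Psi^-(1)$ and of all the terms with $n>N$.
\end{proof}

When estimating $\EE(l)$ we may assume that $N\ge1$. Then $X^{7/8}\le x\ll X$, and
\begin{equation}\label{eq:sizes}
N\ll x^{1/8}X^{-\eta}Z^{-1/2},\quad N^2V\ll x^{1/2}X^{-2\eta},\quad NV^{3/2}\ll x^{1/2}X^{-\eta}.
\end{equation}

Fix a smooth function $\omega$ with $\omega(y)+\omega(1/y)=2$ and $\omega(y)=0$ for $y\ge2$, so that $\tau(k)=\sum_{c\mid k}\omega(c/\sqrt k)$. For $l\approx x$ and $|n|\le N$, the number $\tau(l+n)$ differs by $\lle N/x$ from
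\[
\tau^*(l,n)=\sum_{c\mid l+n}\omega(c/\sqrt l)=\sum_q\gamma_q(l)c_q(l+n),
\]
where
\begin{equation}\label{eq:gamma}
\gamma_q(l)=\sum_{q\mid c}\frac{\omega(c/\sqrt l)}c=\frac1{2\pi iq}\int_{(1/\LL)}\tilde\omega(w)\zeta(1+w)\Big(\frac{\sqrt l}q\Big)^wdw.
\end{equation}
Here $\tilde\omega$ is the Mellin transform of $\omega$. Note that $\gamma_q(l)$ vanishes for $q>2\sqrt l$, and that \eqref{eq:gamma} separates $l$ from $q$ at the cost of a factor $\LL^{O(1)}$.

Write $\tau^*=\tau^\sharp+\tau^\flat$, where $\tau^\sharp$ contains the terms with $q\le Q$. Both parts are $\lle1$. Define $\EE^\sharp$ and $\EE^\flat$ by putting $\tau^\sharp(l,\pm n)$ and $\tau^\flat(l,\pm n)$ in place of $\tau(l\pm n)$ in \eqref{eq:E}. Taking $\sigma=1/2-1/\LL$, we find for each of the three sums that
\begin{equation}\label{eq:Emellin}
\EE^\bullet(l)=\frac{GT}l\sum_\pm\int_{\mathbb R}k_\pm(t)\sum_{n\le N}\tau(n)\Big(\frac nl\Big)^{it-1/\LL}\tau^\bullet(l,\pm n)\,dt,
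\end{equation}
with $k_\pm(t)\lle(1+|t|)^{-1}(1+|t|/Z)^{-A}$. In particular,
\begin{equation}\label{eq:split}
\EE(l)-\EE^\sharp(l)-\EE^\flat(l)\lle GTN^2x^{-2}.
\end{equation}

\section{The exceptional spectrum}\label{sec:exc}

All parameters in the two lemmas below are at most $T^{O(1)}$. The exceptional forms of level $q$ split into orthogonal spaces indexed by the exceptional newforms $\pi$ of level $q_\pi\mid q$. These spaces are preserved by all the $T_k$ and by the Atkin--Lehner involutions. Let $\|\cdot\|_\pi$ be the operator norm on such a space, and let $\varpi_\pi(q)$ be the sum of $|\rho_f(1)|^2$ over an orthonormal basis of it. The explicit basis in \cite[\S5]{BM} shows that
\begin{equation}\label{eq:old}
\varpi_\pi(q)\ll q^\epsilon\,\frac{q_\pi}q\,\varpi_\pi(q_\pi).
\end{equation}

\begin{lem}\label{lem:fourth}
Let $\KK_i=\sum_kw_i(k/K_i)T_k$ for $i=1,2$, where the $w_i$ are smooth weights. Then
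\[
\sum_{q\le\QQ}\ \sum_{q_\pi\mid q}\QQ^{2\theta_\pi}\varpi_\pi(q)\|\KK_1\|_\pi^2\|\KK_2\|_\pi^2\lle\QQ K_1K_2.
\]
\end{lem}

\begin{proof}
On the space belonging to $\pi$ we have
\[
\sum_k\frac{T_k}{k^s}=L^{(q)}(s,\pi)\prod_{p\mid q}\Big(1-\frac{T_p}{p^s}\Big)^{-1},\qquad
\sum_k\frac{\tau(k)T_k}{k^s}=\frac{(\sum_kT_kk^{-s})^2}{\zeta^{(q)}(2s)},
\]
where the superscript removes the Euler factors at $p\mid q$. For such $p$, the form $T_pf$ is $p^{-1/2}$ times a sum of $p$ translates of $f$, so $\|T_p\|_\pi\le p^{1/2}$. On the line $\Re s=1/2+\epsilon$ the two series therefore have norms
\begin{equation}\label{eq:norms}
\ll q^\epsilon|L(s,\pi)|\qquad\text{and}\qquad\ll q^\epsilon|L(s,\pi)|^2.
\end{equation}
Fix a small $\delta>0$, put $A_0=3+30/\delta$, and define
\[
\mathcal F(\QQ)=\sup_{\substack{1/2\le\sigma\le1\\ t\in\mathbb R}}(1+|t|)^{-A_0}\sum_{q_\pi\le\QQ}\QQ^{2\theta_\pi}\varpi_\pi(q_\pi)|L(\sigma+it,\pi)|^4.
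\]
By Mellin inversion, H\"older's inequality, \eqref{eq:old} and \eqref{eq:norms}, it suffices to prove that $\mathcal F(\QQ)\ll\QQ^{1+2\delta}$.

By convexity and \eqref{eq:ls}, the sum over $\pi$ is $O(\QQ^3(1+|t|)^3)$. So $\mathcal F$ grows at most polynomially, and we may assume that $|t|\le\QQ^{\delta/10}$. The newforms with $q_\pi\le\QQ^{1-\delta}$ contribute at most $\QQ^{\delta/3}\mathcal F(\QQ^{1-\delta})$.

Now let $q_\pi\asymp\QQ'$, where $\QQ^{1-\delta}\le\QQ'\le\QQ$. The approximate functional equation for $L(s,\pi)^2$ bounds $|L(s,\pi)|^4$ by $\QQ^\epsilon$ times an average of expressions
\[
\frac1L\Big|\sum_na_n\lambda_\pi(n)\Big|^2,\qquad a_n=\tau(n)n^{-it'}w(n/L),\quad L\le\QQ'\QQ^{\delta/4},
\]
apart from an error $O(\QQ^{-1})$. The average is independent of $\pi$, and its weight decays rapidly in $t'-t$.

Take $Y=\QQ^{1-3\delta/2}$, so that $\QQ^{2\theta_\pi}\le\QQ^{\delta/2}Y^{2\theta_\pi}$. Apply \eqref{eq:excK} and sum over $q\asymp\QQ'$ with a smooth majorant. The moduli are $c=qd$ with $d\asymp YL/\QQ'\le\QQ^{1-5\delta/4}$. For fixed $d$, the sum over $c\equiv0\pmod d$ is smooth. We separate variables and apply \eqref{eq:kuz} at level $d$.

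After division by $L$, the error terms in \eqref{eq:excK} and the non-exceptional spectra of the levels $d$ contribute $\ll\QQ^{1+\delta/4+\epsilon}$, by \eqref{eq:ls}. For the exceptional spectra we write $\sum a_n\rho_f(n)=\rho_{\mathcal Af}(1)$ with $\mathcal A=\sum a_nT_n$. By \eqref{eq:old} and \eqref{eq:norms}, they contribute $\ll\QQ^\epsilon(1+|t|)^{A_0}\mathcal F(\QQ^{1-\delta})$. Altogether,
\[
\mathcal F(\QQ)\ll\QQ^{1+\delta}+\QQ^{2\delta/3}\mathcal F(\QQ^{1-\delta}).
\]
The growth exponent $\kappa$ of $\mathcal F$ thus satisfies $\kappa\le\max(1+\delta,2\delta/3+(1-\delta)\kappa)$. Hence $\kappa\le1+\delta$.
\end{proof}

In the next lemma the coefficients depend on the level, so that switching is not available. Instead we find cancellation in the sum over the two factors of the level.

\begin{lem}\label{lem:disp}
For $i=1,2$ let $y_i(s,n)\lle1$ be supported on $s\asymp S_i$, $0<|n|\le N_i$. Let $S_1,S_2\lle D$ and $\delta_0>0$, and suppose that $Y=D/\delta_0$ is large. Fix a sign and a smooth weight $w$, and for $n\geq1$ put
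\[
a_n=a_n(s_1,s_2)=w\Big(\frac n{s_1s_2\delta_0}\Big)\sum_{s_2n_1-s_1n_2=\pm n}y_1(s_1,n_1)y_2(s_2,n_2).
\]
Then
\begin{multline*}
\sum_{(s_1,s_2)=1}\ \sum_{\substack{f\text{ exc.}\\ \text{level }s_1s_2}}Y^{2\theta_f}\Big|\sum_na_n\rho_f(n)\Big|^2\\
\lle(1+\delta_0)\sum_{(s_1,s_2)=1}\|a\|_2^2+(N_1N_2)^2D.
\end{multline*}
\end{lem}

\begin{proof}
Apply \eqref{eq:excK}. Its error term gives the first term of our bound. In the Kloosterman term, fix $n_1,n_2,n_1',n_2'$, and write $n=s_2n_1-s_1n_2$, $n'=s_2n_1'-s_1n_2'$ and $c=s_1s_2d$. Then $d\asymp D$. For fixed $d$, the weights are smooth functions of $(n_1/s_1-n_2/s_2)/\delta_0$ and $(n_1'/s_1-n_2'/s_2)/\delta_0$, so Fourier inversion separates $s_1$ from $s_2$.

A unit modulo $s_1s_2d$ is the same as a pair of units modulo $s_1d$ and $s_2d$ which agree modulo $d$. Therefore
\[
S(n,n';s_1s_2d)=\sumstar_{u\bmod d}\Phi_{s_1}(u;n_1,n_1')\overline{\Phi_{s_2}(u;n_2,n_2')},
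\]
where
\[
\Phi_s(u;m,m')=\sumstar_{\substack{v\bmod sd\\ v\equiv u\,(d)}}e\Big(\frac{mv+m'\bar v}{sd}\Big).
\]
We claim that, for $S\lle D$, $j\ge1$ and any $y_s\lle1$,
\begin{equation}\label{eq:claim}
\sumstar_{u\bmod d}\Big|\sum_{s\asymp S,\ j\mid s}y_s\Phi_s(u;m,m')\Big|^2\lle DS^2\,\frac{(j,d)}j\,(m,m')\,\frac{(m,\rad d)\,d}{\rad d}.
\end{equation}

Write $s=s's''$ with $s'\mid d^\infty$ and $(s'',d)=1$. There are $\lle1$ values of $s'$, so we may fix it. Let $d=d_0d_1$ with $d_0=(d,s'^\infty)$, and fix $u$ modulo $d_0$. By the Chinese remainder theorem, $\Phi_s$ is a product of three factors: a Kloosterman sum modulo $s''$ which is independent of $u$, a sum of $s'$ roots of unity which depends on $u$ only modulo $d_0$, and
\[
e\big((mu+m'\bar u)\overline{sd_0}/d_1\big).
\]
By Weil's bound, the square of the product of the first two is $\lle(m,m')s'S$.

The map $u\mapsto mu+m'\bar u$ on the units modulo $d_1$ has fibres of size $\lle(m,\rad d_1)d_1/\rad d_1$, because it is at most two-to-one modulo any prime not dividing $m$. At the cost of this factor we may replace $mu+m'\bar u$ by a free variable modulo $d_1$ and use orthogonality. The number of $s''$ is $\ll S(j,d)/(js')$, since we only need, and so assume, that $j$ is squarefree. The left side of \eqref{eq:claim} is therefore
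\[
\lle d_0\cdot\frac{(m,\rad d_1)d_1}{\rad d_1}\Big(d_1+\frac S{s'}\Big)\cdot(m,m')s'S\cdot\frac{S(j,d)}{js'}.
\]
As $s'\ge\rad d_0$, this proves \eqref{eq:claim} for squarefree $j$.

Now detect the condition $(s_1,s_2)=1$ by $\sum_{j\mid(s_1,s_2)}\mu(j)$, apply Cauchy's inequality in $u$, and use \eqref{eq:claim}. Rankin's trick gives $\sum_{d\asymp D}(n_1n_2,\rad d)/\rad d\lle1$. Since $c\asymp S_1S_2D$, our quadruple contributes $\lle D\,(n_1,n_1')^{1/2}(n_2,n_2')^{1/2}$. Summing over the quadruples completes the proof.
\end{proof}

\section{The large moduli}

In this section $z_n\lle1$ are arbitrary, and
\[
F(l)=\sum_{0<|n|\le N}z_n\tau^\flat(l,n)\qquad(l\approx x).
\]

\begin{lem}\label{lem:I}
Let $rU_1U_2\approx x$ with $U_i\lle M$, let $w_1,w_2$ be smooth weights, and put $Z_i=1+|t_i|$. Then
\[
\sum_{u_1,u_2}w_1\Big(\frac{u_1}{U_1}\Big)w_2\Big(\frac{u_2}{U_2}\Big)u_1^{it_1}u_2^{it_2}F(ru_1u_2)\lle U_1U_2X^{-\eta}+Nx^{3/4}(Z_1Z_2)^{1/2}.
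\]
\end{lem}

\begin{proof}
Fix $n$ and $Q<q\lle x^{1/2}$, and put $g=(r,q)$. Separate variables by \eqref{eq:gamma}, and apply Poisson summation modulo $q$ in $u_1$ and $u_2$. The Fourier coefficient of $c_q(ru_1u_2+n)$ at $(k_1,k_2)$ vanishes unless $g\mid k_1,k_2$. In that case it equals
\[
\frac gq\,S\big(n,-\overline{(r/g)}\,k_1k_2/g;q\big),
\]
the inverse being taken modulo $q/g$. This is $\lle g(n,q)^{1/2}q^{-1/2}$, and it is $\ll g(n,q)/q$ if $k_1k_2=0$.

By the second derivative test, the Fourier transform in $u_i$ is $\lle U_iZ_i^{-1/2}$. It decays rapidly once $|k_i|>T^\epsilon Z_iq/U_i$. Its sum over the non-zero multiples $k_i$ of $g$ is therefore $\lle Z_i^{1/2}q/g$. Recalling the factor $1/q$ in \eqref{eq:gamma}, we obtain the bound
\[
\sum_n\sum_{Q<q\lle x^{1/2}}\Big(U_1U_2\frac{(r,q)(n,q)}{q^2}+(Z_1Z_2)^{1/2}\frac{(n,q)}q\big(U_1+U_2+q^{1/2}\big)\Big).
\]
The lemma follows from \eqref{eq:gcd}, since $N/Q\le X^{-\eta}$ and $M\le x^{3/4}$.
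\end{proof}

\begin{lem}\label{lem:coprime}
Let $1\le S\lle V$ and $RS\approx x$. Let $w$ be a smooth weight, and let $y_s\lle1$ be supported on $s\approx S$. Then
\[
\sum_{(s_1,s_2)=1}y_{s_1}\bar y_{s_2}\sum_rw(r/R)F(rs_1)\overline{F(rs_2)}\lle xN+xSX^{-\eta}.
\]
\end{lem}

\begin{proof}
Open both copies of $F$, with variables $n_1,n_2$, and put $n=s_2n_1-s_1n_2$. If $n=0$, then $s_1\mid n_1$ and $n_2$ is determined. These terms contribute $\lle RSN\lle xN$. From now on $n\ne0$, and we apply Poisson summation in $r$.

\emph{Step 1: the zero frequency.} The solutions of $s_1\vartheta_1+s_2\vartheta_2=0$ in $\mathbb Q/\mathbb Z$ are the pairs $(s_2\vartheta,-s_1\vartheta)$. Sort them by the order $q$ of $\vartheta$. Then the zero frequency becomes
\[
\int w(y/R)\sum_qc_q(n)\,\gamma_{q/(q,s_2)}(ys_1)\,\gamma_{q/(q,s_1)}(ys_2)\,dy,
\]
where both subscripts of $\gamma$ exceed $Q$. By \eqref{eq:gcd}, this is
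\[
\lle R(n,s_1s_2)/Q=R(n_1,s_1)(n_2,s_2)/Q.
\]
The total is $\lle RS^2N^2/Q\lle xSX^{-\eta}$.

By \eqref{eq:sizes} we have $x^{1/2}Q\lle RX^{-\eta}$. So the non-zero frequencies of any product involving $\tau^\sharp$ are negligible. It remains to treat the non-zero frequencies of $\tau^*(rs_1,n_1)\tau^*(rs_2,n_2)$.

\emph{Step 2: Kloosterman sums.} Let $c_i\mid rs_i+n_i$ be the two divisors. Then $g_i=(c_i,s_i)$ divides $n_i$. Fix $g_1,g_2$, put $E=g_1g_2$, and divide $c_i,s_i,n_i$ by $g_i$, keeping the same letters. Thus $(c_i,s_i)=1$, and we again write $n=s_2n_1-s_1n_2$. After a dyadic subdivision, smooth in the $c_i$, we have
\[
s_i\asymp S_i\approx S/g_i,\qquad |n_i|\le N_i=N/g_i,\qquad c_i\asymp C_i\lle x^{1/2}/g_i.
\]
The summand carries a smooth weight $\mathcal W(r,c_1,c_2)$, which also depends smoothly on $s_1,s_2$. Put $\QQ=S_1S_2\approx S^2/E$.

Write $c_1=gc$ and $c_2=gd$ with $(c,d)=1$. The two congruences for $r$ are compatible exactly when $g\mid n$, and then they define one class $r_0$ modulo $g\,c\,d$. If $r_0s_2+n_2=c_2v$, then $s_1dv\equiv-n/g\pmod{s_2c}$. Hence
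\[
\frac{r_0}{g\,c\,d}\equiv-\frac{(n/g)\overline{s_1d}}{s_2c}-\frac{gn_2}{s_2c_1c_2}\pmod1.
\]
Write the dual variable as $k/g$, where $g\mid k$. We may assume that $0<|k|\lle C_1C_2/R$. The second fraction changes each exponential by $\lle N/x$, and the trivial bound for the sum over $c_1,c_2,k$ is $\lle x$. So we may drop this fraction, with an error $\lle N$ for each quadruple $(s_1,s_2,n_1,n_2)$.

The only arithmetic condition on $d$ is $(d,s_2c)=1$. Poisson summation in $d$ modulo $s_2c$ now gives
\begin{equation}\label{eq:kl}
\sum_{k\ne0}\sum_m\sum_{\substack{g\mid(k,n)\\ (g,s_1s_2)=1}}\ \sum_{(c,s_1)=1}\frac{S(-\bar s_1kn/g^2,m;s_2c)}{s_2c}\,J(k,m,gc),
\end{equation}
where
\[
J(k,m,c_1)=\frac1{c_1}\iint\mathcal W(y,c_1,c_2)\,e\Big(-\frac{ky}{c_1c_2}-\frac{mc_2}{s_2c_1}\Big)\,dy\,\frac{dc_2}{c_2}.
\]
We may assume that $|m|\lle S_2C_1/C_2$. In dyadic ranges, $J$ is then $R/C_1$ times a smooth weight in all its variables.

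For $m=0$ the Kloosterman sum is at most $s_2(kn,c)$ in absolute value, so these terms of \eqref{eq:kl} are $\lle C_2\lle x^{1/2}$. Together with the previous error, they contribute $\lle(SN/E)^2x^{1/2}\lle E^{-2}xSX^{-2\eta}$.

In the remaining terms, fix the signs of $k,m,n$, and localize smoothly to
\[
|k|\asymp K_1,\qquad|m|\asymp K_2,\qquad|n|/(s_1s_2)\asymp\delta_0\lle N/S.
\]
Put $\kappa=K_1K_2R/(S_2C_1^2)$. Then $\kappa\lle1$ and $K_1K_2\lle\QQ$. The argument of $\phi$ in \eqref{eq:kuz} is $4\pi\sqrt{|kmn|}/(s_2c_1\sqrt{s_1})$. It involves $g$ and $c$ only through $c_1=gc$, and its size is $\xi=(\kappa\delta_0/R)^{1/2}\ll1$.

Separate the variables in $J$ by Mellin inversion, and apply \eqref{eq:kuz} at level $s_1s_2$. By \eqref{eq:hecke}, the sum over $g$ produces the operator $T_k$. We are left with
\begin{equation}\label{eq:spec}
\Big(\frac{\kappa\QQ R}{K_1K_2}\Big)^{1/2}\sum_{(s_1,s_2)=1}\Big|\int_{(s_1s_2)}\overline{\sum_na_n\rho_{\KK_1f}(n)}\;\rho_{\KK_2f^*}(1)\,\tilde\phi(f)\,df\Big|.
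\end{equation}
Here the $\KK_i$ are as in Lemma \ref{lem:fourth}, the $a_n$ are as in Lemma \ref{lem:disp}, and the first factor equals $S_1^{1/2}R/C_1$.

\emph{Step 3: the non-exceptional spectrum.} Each $n$ has $\lle1+N/S$ representations, so $\|a\|_2^2\lle N_1N_2(1+N/S)$. Thus
\begin{equation}\label{eq:anorm}
\QQ(1+\delta_0)\|a\|_2^2\lle\big(N(S+N)/E\big)^2\lle(NV/E)^2.
\end{equation}
For fixed $s_1,s_2$ write $k=k_0k'$, where $k_0\mid(s_1s_2)^\infty$ and $(k',s_1s_2)=1$. There are $\lle1$ values of $k_0$, and $\rho_{T_kf}(n)=\lambda_f(k')\rho_f(k_0n)$.

We combine $\lambda_f(k')$ with $\rho_{f^*}(m)$ by \eqref{eq:hecke}. This gives a linear form of length $\lle\QQ$ whose coefficients have squared norm $\lle K_1K_2/k_0$. The form $\sum a_n\rho_f(k_0n)$ has length $\ll k_0\delta_0\QQ$. By Cauchy's inequality and \eqref{eq:ls}, the non-exceptional part of the integral is $\lle(K_1K_2(1+\delta_0))^{1/2}\|a\|_2$. By \eqref{eq:anorm}, its sum over $s_1,s_2$ is
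\begin{equation}\label{eq:reg}
\lle(K_1K_2\QQ)^{1/2}NV/E.
\end{equation}

\emph{Step 4: the exceptional spectrum.} Take $D=V$ and $Y=V/\delta_0$ in Lemma \ref{lem:disp}. Since $N^2\ll V$, its right side is $\lle(NV/E)^2$. We have $R/(\QQ V)\lle E(V/S)^3$ because $x\ll V^4$, and so
\[
\xi^{-2\theta_\pi}=(\QQ Y)^{\theta_\pi}\Big(\frac R{\kappa\QQ V}\Big)^{\theta_\pi}\lle(\QQ Y)^{\theta_\pi}\Lambda,\qquad\Lambda=\Big(\frac E\kappa\Big)^{1/6}\Big(\frac VS\Big)^{1/2}.
\]
The forms belonging to $\pi$ therefore contribute to the integral
\[
\lle\Lambda\cdot\QQ^{\theta_\pi}\varpi_\pi(s_1s_2)^{1/2}\|\KK_1\|_\pi\|\KK_2\|_\pi\cdot\Big(Y^{2\theta_\pi}\sum_{f\in\pi}\Big|\sum_na_n\rho_f(n)\Big|^2\Big)^{1/2}.
\]
By Cauchy's inequality and Lemmas \ref{lem:fourth} and \ref{lem:disp}, the sum over $s_1,s_2,\pi$ is bounded by $\Lambda$ times \eqref{eq:reg}.

Since $1\lle\Lambda$, we conclude from \eqref{eq:sizes} that \eqref{eq:spec} is
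\[
\lle(\kappa R)^{1/2}\QQ\Lambda NV/E\lle E^{-11/6}x^{1/2}SNV^{3/2}\ll E^{-11/6}xSX^{-\eta}.
\]
The sum over $g_1,g_2$ converges, and the proof is complete.
\end{proof}

For convolutions of a small number of functions on prime powers, we can now remove the coprimality condition. Put $K_0=\lfloor(\log\LL)^2\rfloor$.

\begin{lem}\label{lem:II}
Let $k\le6K_0$. For $1\le i\le k$ let $|y_i|\le1$ be supported on the prime powers in $(P_i,2P_i]$, where $P_i\ge1$. Suppose that $S=P_1\cdots P_k\ll V$ and $RS\approx x$. Then
\[
\sum_{r\asymp R}\Big|\sum_s(y_1*\dots*y_k)(s)F(rs)\Big|^2\lle xN+xSX^{-\eta}.
\]
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,k\}$ let $y_I$ be the convolution of the $y_i$ with $i\in I$, and put $F_I(r)=\sum_sy_I(s)F(rs)$. An integer of size $T^{O(1)}$ has $O(\LL)$ prime power divisors, so $|y_I|\le\LL^{O(k)}\lle1$. Let $\mathcal D(I,R)=\sum_rw(r/R)|F_I(r)|^2$, where $w\ge0$ is a fixed smooth majorant.

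By M\"obius inversion, $\mathcal D(I,R)$ differs from the sum in Lemma \ref{lem:coprime} by at most
\begin{equation}\label{eq:rec}
\sum_{d>1}\mu^2(d)\sum_rw(r/R)\Big|\sum_{d\mid s}y_I(s)F(rs)\Big|^2.
\end{equation}
For prime powers $v_i$ write $v_J=\prod_{i\in J}v_i$. Inclusion--exclusion at each prime dividing the squarefree number $d$ gives
\[
\mathbf 1_{d\mid v_I}=\mu(d)\sum_{J\subset I}(-1)^{|J|}\mathbf 1_{\rad v_J=d}.
\]
So the inner sum in \eqref{eq:rec} is a combination, with coefficients bounded by $1$, of $\LL^{O(k)}$ terms $F_{I\setminus J}(rv_J)$, in which $J\ne\emptyset$ and $\rad v_J=d$.

Apply Cauchy's inequality and put $r'=rv_J$. Each $r'$ arises from at most $\LL^{O(k)}$ choices of $r$, $d$ and $(v_i)_{i\in J}$. Hence \eqref{eq:rec} is at most
\[
\LL^{O(k)}\max_{J\ne\emptyset}\max_{R'}\mathcal D(I\setminus J,R'),\qquad R'=2^{O(k)}R\prod_{i\in J}P_i.
\]
After at most $k$ iterations, only sums covered by Lemma \ref{lem:coprime} remain. The total loss is $\LL^{O(k^2)}\lle1$.
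\end{proof}

\section{The small moduli}

In this section $f\ll1$ is a positive integer, $M_1,M_2\ll M$ and $x=fM_1M_2$. Since $x\ll M_iX^{1/2}$, we have
\begin{equation}\label{eq:Mi}
N\ll M_i^{1/4}X^{-\eta}Z^{-1/2},\qquad Q^2Z\ll M_i\qquad(i=1,2).
\end{equation}
For sequences $a_i$ supported on $m\asymp M_i$ put
\[
\mathcal B(a_1,a_2)=\sum_{m_1,m_2}a_1(m_1)a_2(m_2)\EE^\sharp(fm_1m_2).
\]
We first obtain a power saving for the M\"obius function. This is where Theorem \ref{thm:qrh} is essential.

\begin{lem}\label{lem:sharpmu}
Let $a_i(m)=\mu(b_im)v_i(m)$, where $b_i\ll M$ and $v_i$ has total variation $\lle1$. Then $\mathcal B(a_1,a_2)\lle GTX^{-\eta/2}$.
\end{lem}

\begin{proof}
Assume that $M_2\le M_1$, and write $\hat a(\vartheta)=\sum a(m)e(m\vartheta)$. We use \eqref{eq:gamma} and \eqref{eq:Emellin}, absorbing the powers of $m$ into $a_i(m)$. It then suffices to show that
\[
\Sigma=\sum_{q\le Q}\frac1q\Big|\sumstar_{a\bmod q}\hat z(a/q)\sum_ma_2(m)\hat a_1(afm/q)\Big|\lle xX^{-\eta/2}
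\]
for any $z_n\lle1$ supported on $0<|n|\le N$.

For $(f',q)=1$, consider the operator which sends a function $\varphi$ on $(\mathbb Z/q\mathbb Z)^\times$ to
\[
a\mapsto\sum_{(m,q)=1}a_i(jm)\varphi(af'm).
\]
It is diagonalized by the characters, so by \eqref{eq:mob} its norm is $\lle(M_i/j)^{7/8}$. Sort the terms of $\hat a_1(a/q)$ by $(m,q)$ and apply this bound. Alternatively, apply the large sieve and \eqref{eq:Mi}. For $Q'\le Q$ we get
\[
\sum_{q\asymp Q'}\ \sumstar_{a\bmod q}|\hat a_1(a/q)|^2\lle\min\big(Q'^2M_1^{7/4},M_1^2\big).
\]

In $\Sigma$, fix $j=(fm,q)$ and write $q=jq'$ with $q'\asymp Q'$. The sum over $m$ depends only on $a'=a\bmod q'$. It is the image of $\hat a_1(\cdot/q')$ under an operator of norm $\lle(M_2/j)^{7/8}$. By \eqref{eq:lift} and the large sieve,
\[
\sum_{q'\asymp Q'}\ \sumstar_{a'\bmod q'}\Big|\sumstar_{a\equiv a'\,(q')}\hat z\Big(\frac a{jq'}\Big)\Big|^2\lle\sum_{d\mid j}d^2\Big(Q'^2+\frac Nd\Big)\frac Nd\lle jNQ'^2+N^2.
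\]
Cauchy's inequality now yields
\begin{align*}
\Sigma&\lle\sum_j\max_{Q'}\frac{(jN)^{1/2}Q'+N}{jQ'}\Big(\frac{M_2}j\Big)^{7/8}\min\big(Q'M_1^{7/8},M_1\big)\\
&\lle N^{1/2}M_1M_2^{7/8}+Nx^{7/8}.
\end{align*}
By \eqref{eq:Mi} and \eqref{eq:sizes}, this is $\ll xX^{-\eta/2}$.
\end{proof}

Our mollifier will differ from the M\"obius function on a sparse set. To control the difference, we need a bound for arbitrary sequences which loses only logarithms.

\begin{lem}\label{lem:sharpgen}
Let $\|a\|_*^2=\sum_m|a(m)|^2\tau(m)^2/m$. Then
\[
\mathcal B(a_1,a_2)\ll GT\LL^{O(1)}\|a_1\|_*\|a_2\|_*.
\]
\end{lem}

\begin{proof}
We first prove an auxiliary inequality. Let $k\ne0$, let $I$ be an interval of length $Z$, and let $y_i$ be supported in $[1,L_i]$, where $L_i\gg Q'^2Z$. Then
\begin{multline}\label{eq:bil}
\int_I\sum_{q\le Q'}\Big|\sum_{m_1,m_2}\frac{y_1(m_1)y_2(m_2)}{(m_1m_2)^{it}}S(km_1m_2,1;q)\Big|\,dt\\
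\ll\tau(|k|)\prod_{i=1}^2\Big(L_i\sum_m|y_i(m)|^2\tau(m)\Big)^{1/2}.
\end{multline}
Indeed, fix $g=(k,q)$ and put $q'=q/g$. By \eqref{eq:lift}, the Kloosterman sum vanishes if $(g,q')>1$. Otherwise it equals $\mu(g)S(um_1m_2,1;q')$, where $u$ is a unit independent of $m_1,m_2$. Inverting \eqref{eq:selberg}, we have
\[
S(um_1m_2,1;q')=\sum_{d\mid(m_1,m_2,q')}\mu(d)\,d\,S(m_1/d,um_2/d;q'/d).
\]
Open the last Kloosterman sum, and apply Cauchy's inequality and Gallagher's hybrid large sieve \cite{Gal}, whose constants here are $\ll(Q'/d)^2Z+L_i/d\ll L_i/d$. Each $d$ contributes $\ll\prod_i(L_i\sum_{d\mid m}|y_i(m)|^2)^{1/2}$. Cauchy's inequality in $d$ gives \eqref{eq:bil}.

Now extend the sum defining $\EE^\sharp$ to all $n\ge1$, with a negligible error. The Estermann function $D(s,\vartheta)=\sum\tau(n)e(n\vartheta)n^{-s}$ satisfies \cite[Lemma 3.7]{Mot}
\[
\Gamma(\tfrac12-s)^2\Big(\sin(\pi s)D(\tfrac12-s,\tfrac aq)+D(\tfrac12-s,-\tfrac aq)\Big)=\pi\Big(\frac q{2\pi}\Big)^{2s}D(\tfrac12+s,-\tfrac{\bar a}q).
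\]
Hence $\EE^\sharp(l)$ becomes
\[
\frac\pi{\sqrt l}\sum_{q\le Q}\gamma_q(l)\int_{(-1)}\HH(s)\Big(\frac{q^2}{4\pi^2l}\Big)^s\sumstar_{a\bmod q}e\Big(\frac{al}q\Big)D(\tfrac12+s,-\tfrac{\bar a}q)\,ds.
\]
Move the contour to $\Re s=1/2+1/\LL$. The polar part of $D(w,-\bar a/q)$ is
\[
q^{-1}\big((w-1)^{-2}+2(\gamma-\log q)(w-1)^{-1}\big),
\]
which does not depend on $a$. The residue is therefore
\[
\ll\frac{GT\LL^{O(1)}}l\sum_{q\le Q}\frac{(q,l)}q\ll GT\LL^{O(1)}\frac{\tau(l)}l,
\]
which is acceptable.

On the new line, expand $D$ into its Dirichlet series and use \eqref{eq:gamma} and Lemma \ref{lem:H}. Up to harmless twists of the $a_i$, the contribution to $\mathcal B$ is at most $GT\LL^{O(1)}/x$ times
\[
\sum_m\frac{\tau(m)}{m^{1+1/\LL}}\sup_I\int_I\sum_{q\le Q}\Big|\sum_{m_1,m_2}\frac{a_1(m_1)a_2(m_2)}{(m_1m_2)^{it}}S(fm_1m_2,-m;q)\Big|\,dt.
\]
Apply \eqref{eq:selberg}, and write its variable as $d=(d,f)d_1d_2$, where $d_1=(d/(d,f),m_1)$ and $d_2\mid m_2$. By \eqref{eq:Mi} we may use \eqref{eq:bil} with $Q'=Q/d$ and $L_i\asymp M_i/d_i$. Summing over the multiples $m$ of $d$, we obtain
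\[
\ll\LL^{O(1)}\prod_{i=1}^2\sum_{d_i\ll M}\frac{\tau(d_i)^2}{d_i^{1/2}}\Big(M_i\sum_{d_i\mid m}|a_i(m)|^2\tau(m)\Big)^{1/2}.
\]
By Cauchy's inequality this is $\ll\LL^{O(1)}x\|a_1\|_*\|a_2\|_*$.
\end{proof}

\section{Removing the harmonic weight}

Following Kowalski and Michel \cite{KM}, we approximate $L_j(1,\sym^2)$ by a short sum. A sum of bounded length is enough for our purpose.

\begin{lem}\label{lem:weight}
We have $\E[1/\alpha]\to\zeta(2)/2$. Moreover, for every $\delta>0$ there is a polynomial $W$ in finitely many of the $t(p)$, positive on the box $|t(p)|\le p^{1/2}+p^{-1/2}$, such that
\[
\limsup_{T\to\infty}\E\big[|1/\alpha-W|\big]\le\delta.
\]
\end{lem}

\begin{proof}
The convexity bound for $L_j(s,\sym^2)$ on the critical line is $\kappa_j^{1/2+\epsilon}|s|^{O(1)}$. For $\kappa_j\le2T$ it gives
\[
\frac1{\alpha_j}=\frac{\zeta(2)}2\sum_{n\le T^{5/4}}\frac{t_j(n^2)}n\exp(-nT^{-6/5})+O(T^{-1/10+\epsilon}).
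\]
By \eqref{eq:ls} at level one, a dyadic range $n\asymp L\ge T^{1/2}$ has mean square $\lle(T^2+L^2)/(LGT)\ll T^{1/2}/G$. By \eqref{eq:orth} and positivity, the range $n_0<n\le T^{1/2}$ has mean square $O(1/n_0)+o(1)$. So $1/\alpha$ is within $O(n_0^{-1/2})+o(1)$, in the mean, of
\[
W_0=\frac{\zeta(2)}2\sum_{n\le n_0}\frac{t(n^2)}n.
\]
As $\E[W_0]\to\zeta(2)/2$, the first claim follows. The box contains the eigenvalues of every $u_j$. We take for $W$ a positive polynomial which is uniformly close to $\max(W_0,0)$ on it.
\end{proof}

\section{Mollification and non-vanishing}\label{sec:moll}

We first define a substitute for the M\"obius function, by combining Heath-Brown's identity \cite{HB} with a truncated exponential series. Let $\ell(p^a)=1/a$ for prime powers $p^a\le V$, and let $\ell$ vanish elsewhere. With $\psi$ as in the proof of Theorem \ref{thm:first}, put
\[
\nu_\pm=\sum_{k=0}^{K_0}\frac{(\pm\ell)^{*k}}{k!},\qquad\upsilon(u)=\psi(u/V)\nu_+(u)+1-\psi(u/V),
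\]
\[
\tilde\mu=2\nu_--\nu_-*\nu_-*\upsilon.
\]
Then $|\nu_\pm|,|\upsilon|\le1$, so that $|\tilde\mu|\le3\tau^2$.

\begin{lem}\label{lem:mutilde}
If $m\le M$ and $\Omega(m)\le K_0$, then $\tilde\mu(m)=\mu(m)$.
\end{lem}

\begin{proof}
On the divisors of $m$ up to $V$ we have $\nu_-=\mu$ and $\nu_+=1$. So $\upsilon=1$ on all divisors of $m$. Let $\mathbf e$ be the identity for convolution. The function $\mathbf e-\nu_-*1$ vanishes on the divisors of $m$ up to $V$. Since $M=V^2$, the function
\[
\mu*(\mathbf e-\nu_-*1)^{*2}=\mu-2\nu_-+\nu_-*\nu_-*1
\]
vanishes at $m$.
\end{proof}

The remaining integers are rare. Indeed, for fixed $C$, Rankin's trick gives
\begin{equation}\label{eq:rare}
\sum_{\substack{m\ll M\\ \Omega(bm)>K_0}}\frac{\tau(m)^C}m\ll(3/2)^{\Omega(b)-K_0}\LL^{O(1)}\ll(3/2)^{\Omega(b)}\LL^{-A}.
\end{equation}
Let $\mathfrak a(m)=\frac12\tilde\mu(m)\log^2(M/m)$ for $m\le M$, and $\mathfrak a(m)=0$ for $m>M$.

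\begin{lem}\label{lem:off}
Let $f\ll1$, $b_i,M_i\ll M$ and $x=fM_1M_2$, and let $w$ be a fixed smooth weight. Then
\begin{multline*}
\sum_{m_1,m_2}\mathfrak a(b_1m_1)\mathfrak a(b_2m_2)\,w\Big(\frac{m_1}{M_1}\Big)w\Big(\frac{m_2}{M_2}\Big)\EE(fm_1m_2)\\
\ll GT\LL^{-A}\tau(b_1b_2)^2(3/2)^{\Omega(b_1b_2)/2}.
\end{multline*}
\end{lem}

\begin{proof}
By \eqref{eq:split} we may treat $\EE^\sharp$ and $\EE^\flat$ separately. For $\EE^\sharp$, write $\tilde\mu=\mu+(\tilde\mu-\mu)$. Lemma \ref{lem:sharpmu} covers the term with two factors $\mu$. The other three terms are covered by Lemmas \ref{lem:sharpgen} and \ref{lem:mutilde}, together with \eqref{eq:rare}.

We turn to $\EE^\flat$. Expand the factor $\psi(u/V)$ in front of $\nu_+(u)$ by Mellin inversion on the line with real part $1/\LL$. This writes $\tilde\mu$ as a combination, of total mass $\lle1$, of convolutions $y_1*\dots*y_k*y_0$ with $k\le3K_0$. Here $y_1,\dots,y_k$ are bounded by $1$ and supported on prime powers up to $V$, and $y_0(u)$ is either $\mathbf e(u)$ or $1-\psi(u/V)$.

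To evaluate such a convolution at $b_im_i$, fix those prime power variables which are not coprime to $b_i$. There are $\LL^{O(K_0)}\lle1$ ways to do so. If their product is $d$, then divisibility by $b_i$ means precisely that $b_i/(b_i,d)$ divides $u$. So $m_i$ is the product of a fixed integer, at most $3K_0$ independent prime power variables, and at most one variable $u_i$ with a smooth coefficient.

Split all the variables into dyadic ranges, smoothly for the $u_i$. Keep only the $\lle1$ boxes compatible with $m_i\asymp M_i$. In these boxes $fm_1m_2\approx x$ and $u_i\lle M$. Insert \eqref{eq:Emellin}, and separate the remaining weights in $m_1,m_2$ by Mellin inversion. Their Mellin transforms are $\lle(1+|t|)^{-3}$, because of the factor $\log^2(M/b_im_i)$.

We arrive at $GT/x$ times an average of sums of $m_1^{it_1}m_2^{it_2}F(fm_1m_2)$ over a box. The average has total mass $\lle1$, and it gives $(1+|t_1|)^{1/2}(1+|t_2|)^{1/2}$ the mean $\lle Z$. It suffices to bound it by $T^\epsilon xX^{-\eta/2}$.

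Let $(P_i,2P_i]$ be the ranges of the prime power variables, so that $P_i\le V$. Suppose first that $\prod P_i\ge NX^\eta$. Then some subproduct $S$ satisfies
\[
NX^\eta\le S\ll V.
\]
Indeed, either a single $P_i$ will do, or we multiply the $P_i$ together until the product first reaches $NX^\eta$, and then $S\le(NX^\eta)^2\ll V$. Collect all the other factors into a variable $r$, whose coefficient is $\lle1$. By Cauchy's inequality and Lemma \ref{lem:II}, the sum is
\[
\lle(x/S)^{1/2}\big(xN+xSX^{-\eta}\big)^{1/2}\ll xX^{-\eta/2}.
\]

If $\prod P_i<NX^\eta$, there are $\lle NX^\eta$ choices for the prime power variables. For each of them we apply Lemma \ref{lem:I} if both $u_1$ and $u_2$ are present. Otherwise we use the trivial bound $\lle NM\le Nx^{3/4}$. By \eqref{eq:sizes}, the average is
\[
\lle xX^{-\eta}+N^2X^\eta x^{3/4}Z\ll xX^{-\eta}.\qedhere
\]
\end{proof}

Fix $W$ as in Lemma \ref{lem:weight}, and let $\overline W=\lim\E[W]$. This is the mean of $W$ for the product of the Sato--Tate measures, for which the $t(n)$ are orthonormal. Let $P$ be the product of all primes up to a large fixed bound, including those which occur in $W$. Our mollifier is
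\[
\mathcal M_j=\mathcal P_j\sum_{(m,P)=1}\frac{\mathfrak a(m)t_j(m)}{\sqrt m},\qquad\mathcal P_j=\prod_{p\mid P}\Big(1-\frac{t_j(p)}{\sqrt p}+\frac1p\Big).
\]

\begin{lem}\label{lem:moments}
Let $\mathfrak M_k=\E[W(\mathcal ML(1/2))^k]$ and $C_P=\prod_{p\nmid P}(1+(p-1)^{-3})$. Then
\begin{align*}
\mathfrak M_1&=(2+o(1))\,\overline W\,\frac P{\varphi(P)}\log M,\\
\mathfrak M_2&\le(4+o(1))\,\overline W\,C_P\Big(1+\frac1\Delta\Big)\Big(\frac P{\varphi(P)}\log M\Big)^2.
\end{align*}
\end{lem}

\begin{proof}
Write $W\mathcal P^k=\sum_{f\mid P^\infty}y_k(f)t(f)$, a finite sum. We have
\[
\sum_{f\mid P^\infty}\frac{t(f)}{\sqrt f}=\mathcal P^{-1},\qquad\sum_{f\mid P^\infty}\frac{\tau(f)t(f)}{\sqrt f}=\frac{\varphi(P)}P\mathcal P^{-2}.
\]
By orthonormality, it follows that
\[
\sum_f\frac{y_1(f)}{\sqrt f}=\overline W,\qquad\sum_f\frac{y_2(f)\tau(f)}{\sqrt f}=\frac{\varphi(P)}P\overline W.
\]
Theorem \ref{thm:first} now gives
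\[
\mathfrak M_1=2\overline W\sum_{(m,P)=1}\frac{\mathfrak a(m)}m+O(M^{1/2}T^{-2/3+\epsilon}).
\]
By \eqref{eq:rare} we may replace $\tilde\mu$ by $\mu$. The first claim then follows from the prime number theorem.

For $\mathfrak M_2$ we use the Hecke relations and Theorem \ref{thm:second}. The numbers $\tau_{ir}(n)$ are real and satisfy the same relations. The integral in that theorem therefore contributes a non-positive amount, and we discard it. The contribution of $\EE$ is
\[
\frac1{\pi^3\NN}\sum_fy_2(f)\sqrt f\sum_{(bm_1m_2,P)=1}\frac{\mathfrak a(bm_1)\mathfrak a(bm_2)}b\EE(fm_1m_2).
\]
Here we remove the conditions $(m_i,P)=1$ by M\"obius inversion and insert smooth dyadic partitions, applying Theorem \ref{thm:second} with the scale $x$ of each piece. Lemma \ref{lem:off} shows that this contribution is $O(\LL^{-A})$.

In the main term we again replace $\tilde\mu$ by $\mu$, using \eqref{eq:rare}. It becomes
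\[
2\Big(2\log T_1+\frac\partial{\partial s}\Big)\Big|_{s=0}\frac1{(2\pi i)^2}\int_{(1/40)}\int_{(1/40)}M^{w_1+w_2}\mathcal Z(s,w_1,w_2)\frac{dw_1\,dw_2}{(w_1w_2)^3},
\]
where
\begin{align*}
\mathcal Z&=\sum_f\frac{y_2(f)\tau(f)}{f^{1/2+s}}\prod_{p\nmid P}\Big(1-\frac2{p^{1+w_1+s}}-\frac2{p^{1+w_2+s}}+\frac{1+3p^{-1-2s}}{p^{1+w_1+w_2}}\Big)\\
&=\frac{\zeta(1+w_1+w_2)\,\mathcal A(s,w_1,w_2)}{\zeta(1+w_1+s)^2\zeta(1+w_2+s)^2}.
\end{align*}
The function $\mathcal A$ is holomorphic and bounded when all the real parts exceed $-1/10$, and $\mathcal A(0,0,0)=\overline WC_P(P/\varphi(P))^2$.

Move $w_1$ to the line $\Re w_1=-1/20$, as Theorem \ref{thm:qrh} allows. The new integral is $o(1)$, and the pole at $w_1=-w_2$ contributes $O(\LL)$. In the residue at $w_1=0$, move $w_2$ to the left in the same way. Up to $O(\LL)$, we may compute the resulting double residue with $\mathcal Z$ replaced by
\[
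\mathcal A(0,0,0)\frac{(w_1+s)^2(w_2+s)^2}{w_1+w_2}.
\]
This gives $2\mathcal A(0,0,0)(2\log T_1\log M+2\log^2M)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $\mathcal S$ be the set of even forms with $L_j(1/2)\ge(\log\kappa_j)^{-2}$. By \eqref{eq:orth} and \eqref{eq:rare},
\[
\E[\mathcal M^2]\ll\sum_m\frac{\mathfrak a(m)^2}m\ll\LL^5.
\]
Since the central values are non-negative, the forms outside $\mathcal S$ contribute $O(\LL^{1/2})$ to $\mathfrak M_1$. By Cauchy's inequality and Lemma \ref{lem:moments},
\[
\E[W\mathbf 1_{\mathcal S}]\ge\frac{(\mathfrak M_1+O(\LL^{1/2}))^2}{\mathfrak M_2}\ge\frac{\overline W}{C_P}\cdot\frac\Delta{1+\Delta}-o(1).
\]
We may take $\delta$ in Lemma \ref{lem:weight} arbitrarily small, and $C_P$ arbitrarily close to $1$. Therefore
\[
\sum_{u_j\in\mathcal S}h(\kappa_j)\ge\Big(\frac\Delta{1+\Delta}-o(1)\Big)\sum_{u_j\text{ even}}h(\kappa_j),
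\]
and the last sum is $\asymp GT$. Now apply Lemma \ref{lem:unsmooth}, and let $\beta_0$ increase to $\beta$ and $\Delta$ to $(10\beta-2)/7$. Then $\Delta/(1+\Delta)$ tends to $(10\beta-2)/(10\beta+5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:main2} with $\beta=1$ to the intervals $[2^{-k}T,2^{1-k}T]$, and sum over $k\ge1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS} O. Balkanova, B. Huang and A. S\"odergren, \emph{Non-vanishing of Maass form $L$-functions at the central point}, Proc. Amer. Math. Soc. 149 (2021). Statements are quoted from arXiv:1810.07991.

\bibitem{BHM} V. Blomer, G. Harcos and P. Michel, \emph{Bounds for modular $L$-functions in the level aspect}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).

\bibitem{BM} V. Blomer and D. Mili\'cevi\'c, \emph{The second moment of twisted modular $L$-functions}, Geom. Funct. Anal. 25 (2015).

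\bibitem{BFI} E. Bombieri, J. Friedlander and H. Iwaniec, \emph{Primes in arithmetic progressions to large moduli}, Acta Math. 156 (1986).

\bibitem{Con} J. B. Conrey, \emph{More than two fifths of the zeros of the Riemann zeta function are on the critical line}, J. Reine Angew. Math. 399 (1989).

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).

\bibitem{Dra} S. Drappeau, \emph{Sums of Kloosterman sums in arithmetic progressions, and the error term in the dispersion method}, Proc. Lond. Math. Soc. 114 (2017).

\bibitem{Fou} \'E. Fouvry, \emph{Sur le probl\`eme des diviseurs de Titchmarsh}, J. Reine Angew. Math. 357 (1985).

\bibitem{Gal} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. 11 (1970).

\bibitem{HB} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982).

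\bibitem{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of $L$-functions}, Publ. Math. IH\'ES 91 (2000).

\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{The non-vanishing of central values of automorphic $L$-functions and Landau--Siegel zeros}, Israel J. Math. 120 (2000).

\bibitem{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. 84 (1993).

\bibitem{Kim} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. 16 (2003).

\bibitem{KY} E. M. K{\i}ral and M. P. Young, \emph{Kloosterman sums and Fourier coefficients of Eisenstein series}, arXiv:1710.00914.

\bibitem{KM} E. Kowalski and P. Michel, \emph{The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions}, Duke Math. J. 100 (1999).

\bibitem{Li} X. Li, \emph{Bounds for $GL(3)\times GL(2)$ $L$-functions and $GL(3)$ $L$-functions}, Ann. of Math. 173 (2011).

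\bibitem{Liu} S. Liu, \emph{Nonvanishing of central $L$-values of Maass forms}, arXiv:1702.07084.

\bibitem{LQ} S.-C. Liu and Z. Qi, \emph{Moments of central $L$-values for Maass forms over imaginary quadratic fields}, arXiv:2201.02900.

\bibitem{Mot} Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge University Press, 1997.

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.

\bibitem{Pas1} A. Pascadi, \emph{Large sieve inequalities for exceptional Maass forms and the greatest prime factor of $n^2+1$}, arXiv:2404.04239.

\bibitem{Pas2} A. Pascadi, \emph{Sums of Kloosterman fractions and applications}, arXiv:2611.34917.

\bibitem{Qi} Z. Qi, \emph{On the effective non-vanishing of Hecke--Maass $L$-functions at special points}, arXiv:2507.14566.

\bibitem{Watt} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials}, J. Number Theory 53 (1995).

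\bibitem{You} M. P. Young, \emph{Weyl-type hybrid subconvexity bounds for twisted $L$-functions and Heegner points on shrinking sets}, J. Eur. Math. Soc. 19 (2017).

\end{thebibliography}

\end{document}
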